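\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{defn}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[Thm]{Remark}

\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\red}{\mathrm{red}}
\newcommand{\NN}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}

\title{Non-isomorphic schemes with equivalent tensor categories\\ of quasi-coherent sheaves}
\author{Claude}
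\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Gabriel--Rosenberg reconstruction theorem does not extend to arbitrary schemes, even if the tensor product is retained. Over every field, we construct two non-isomorphic quasi-compact schemes whose categories of quasi-coherent sheaves are equivalent as symmetric monoidal categories. We also obtain an integral scheme for which Tannaka duality fails, and we show that the abelian category of quasi-coherent sheaves does not determine the local rings. The examples come from a natural derivation on a category of cartesian modules, whose Leibniz rule follows from a cardinality argument. In the positive direction, we prove the reconstruction theorem for all reduced schemes, with no finiteness or separation hypothesis.
\end{abstract}

\medskip
MSC(2020) Subject Classification: 14A15, 14F06, 18E10, 18M05

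\tableofcontents

\section{Introduction}

The aim of this paper is to decide whether an arbitrary scheme $X$ is determined by its category $\QCoh(X)$ of quasi-coherent sheaves. Gabriel \cite{Gab} proved this for noetherian schemes, and his theorem is a basic reason for regarding Grothendieck categories as noncommutative spaces. Rosenberg published the statement for arbitrary schemes in 1998 \cite{R1}, and later gave a longer proof for quasi-separated schemes \cite{R2}. Brandenburg \cite{Br} pointed out that the first proof appears to be incomplete, and wrote up a proof of Gabber for the quasi-separated case. The extensions to twisted sheaves (see Antieau \cite{An}) and to algebraic spaces (see Calabrese and Groechenig \cite{CG}) also assume at least quasi-separatedness.

\smallskip
One expects to recover more by keeping the tensor product (see Lurie \cite{Lu}, Brandenburg \cite{Br2}). By a tensor functor we mean a colimit preserving symmetric monoidal functor. A scheme $X$ is called tensorial if, for every scheme $Y$, the assignment $f\mapsto f^*$ is an equivalence from the discrete category $\Hom(Y,X)$ to the category of tensor functors $\QCoh(X)\longrightarrow\QCoh(Y)$. In \cite{BC}, Brandenburg and Chirvasitu proved that quasi-compact quasi-separated schemes are tensorial. As far as we know, it has remained open whether either the reconstruction theorem or this form of Tannaka duality holds for all schemes. We show that both fail.

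\smallskip
Quasi-separatedness guarantees that the direct image of a quasi-coherent sheaf on an affine open is quasi-coherent. Without it, one can still treat quasi-coherent sheaves as cartesian modules over a diagram of rings indexed by a poset. This underlies Gabber's theorem that $\QCoh(X)$ is always a Grothendieck category (see \cite[Tag 077K]{St}, Enochs and Estrada \cite{EE}, Estrada and Virili \cite{EV}). In \cite{BBR}, Balodi, Banerjee and Ray developed the method for comodules and contramodules. They enlarge an element to a cartesian subobject by passing it back and forth along the arrows of the poset, and they control the choices involved by cardinality arguments. We also work with cartesian modules, and our construction resembles one such passage, although we do not need their theorems. Our observation is that each passage leaves an error term, and that a part of this error does not depend on the choices.

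\smallskip
More precisely, we consider a scheme $T=U_1\cup U_2$ obtained by doubling the origin in a nilpotent thickening of an infinite dimensional affine space. Let $g$ be one of the coordinates and let $f$ be a section of a quasi-coherent sheaf over $U_1$. For large $m$, there is a section $f_2$ over $U_2$ which agrees with $g^mf$ on $D(g)$. The error $f_2-g^mf$ is a section over $U_1\cap U_2$. As this open set is not quasi-compact, the error need not be killed by any power of $g$. We extract from it a well defined section $\theta(f)$ over $U_1$. A cardinality argument, which uses uncountably many coordinates, then gives
\begin{equation}
\theta(f\otimes f')=\theta(f)\otimes f'+f\otimes\theta(f')
\end{equation}
for sections of any two quasi-coherent sheaves (see Theorem \ref{Ttheta}). It follows that the affine space of dimension $2^{\aleph_0}$ with doubled origin is not tensorial (see Corollary \ref{Ccenter}).

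\smallskip
Next, we use $\theta$ to alter gluing data. This produces a tensor autoequivalence which comes from no morphism of schemes. Applying it to a sheaf of algebras, we obtain our main result: over any field, there are non-isomorphic schemes $Z$ and $Z'$, each a union of four affine opens, with a tensor equivalence
\begin{equation}
\QCoh(Z)\simeq\QCoh(Z')
\end{equation}
(see Theorem \ref{Tmain}). These two schemes are locally isomorphic. If the tensor product is dropped, two affine opens suffice and even the local rings can be changed (see Theorem \ref{Tlocal}).

\smallskip
In the last section, we show that nilpotents cannot be avoided in such pairs. An equivalence $\QCoh(X)\simeq\QCoh(Y)$ gives $X_{\red}\cong Y_{\red}$ if it is a tensor equivalence, or if each of $X$ and $Y$ is quasi-compact or reduced (see Theorem \ref{Tred}). In particular, Rosenberg's original statement is true for all reduced schemes.

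\section{A derivation on cartesian modules over a doubled affine space}

We fix a field $K$. All rings are commutative, and $\NN=\{0,1,2,\dots\}$. We let $\Omega$ be the set of all functions $\NN\longrightarrow\NN$, and we consider the polynomial ring
\begin{equation}
A:=K[\,g,\ v_n\ (n\in\NN),\ u_\rho\ (\rho\in\Omega)\,].
\end{equation}
For a set $\Sigma$ of variables and an $A$-module $M$, we write $A_\Sigma:=A[\Sigma^{-1}]$ and $M_\Sigma:=A_\Sigma\otimes_AM$. The rings $A_\Sigma$ are graded by the group of Laurent monomials in the variables, each monomial being its own degree. In a monomial of $A_\Sigma$, only the variables in $\Sigma$ may have negative exponents.

\subsection{A graded module and its functionals}

Let $N$ be the $A$-module with generators $b_j$, $j\in\NN$, and relations
\begin{align}
g^{j+1}b_j&=0 &&(j\in\NN),\label{R1}\\
u_\rho v_j^{\rho(j)}b_j&=0 &&(j\in\NN,\ \rho\in\Omega),\label{R2}\\
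v_i^{\,j}(v_jb_i-v_ib_j)&=0 &&(i<j).\label{R3}
\end{align}
We grade $N$ by giving $b_j$ the degree $v_j$. A $K$-linear functional on $N_\Sigma$ will be called homogeneous if it vanishes on all graded components except possibly one. We let
\begin{equation}
I:=\bigoplus_\gamma\Hom_K(N_\gamma,K)\subseteq\Hom_K(N,K)
\end{equation}
be the graded dual of $N$, with the action $(a\varphi)(\nu)=\varphi(a\nu)$. The component $N_\gamma$ is zero if $\gamma$ has a negative exponent. Hence every element of $I$ is killed by a power of any given variable.

\smallskip
For a Laurent monomial $\gamma$ and a subset $B\subseteq\NN$, we define a functional $[\gamma,B]$ on the free module $\bigoplus_jA_\Sigma b_j$ by setting, for each monomial $w$ of $A_\Sigma$,
\[
[\gamma,B](wb_j):=\begin{cases}1&\text{if $j\in B$ and $wv_j=\gamma$,}\\0&\text{otherwise.}\end{cases}
\]
It descends to a homogeneous functional on $N_\Sigma$ provided that it kills all monomial multiples of the left hand sides of \eqref{R1}--\eqref{R3}. We put $\Sigma_m:=\{v_n\mid n\geq m\}$.

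\begin{lem}\label{Lmu}
For each $m\in\NN$, the functional $\mu_m:=[g^m,\NN]$ descends to $N_{\Sigma_m}$. For $\nu\in N_{\Sigma_{m+1}}$, we have $\mu_m(\nu)=\mu_{m+1}(g\nu)$.
\end{lem}

\begin{proof}
Suppose that $wg^{j+1}b_j$ has degree $g^m$, where $w$ is a monomial of $A_{\Sigma_m}$. Then $v_j$ has exponent $-1$ in $w$, so that $j\geq m$. The exponent of $g$ gives $j+1\leq m$, a contradiction. A multiple of \eqref{R2} has positive degree in some $u_\rho$, and so it is also killed. The two terms in a multiple of \eqref{R3} have the same degree, and their values cancel. Finally, $wv_j=g^m$ if and only if $gwv_j=g^{m+1}$, which gives the last assertion.
\end{proof}

\begin{lem}\label{Lsplit}
Let $m\leq l<n$, let $\rho\in\Omega$ and let $0\leq r\leq\min\{n,\rho(l)\}$. Then $\alpha:=[g^nv_l^r,\{n\}]$ descends to $N_{\{v_n\}}$ and $\beta:=[g^lv_l^r,\{l\}]$ descends to $N_{\{v_n,u_\rho\}}$. Moreover,
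\begin{equation}\label{split}
\mu_m(v_l^{-r}\nu)=\alpha(g^{n-m}\nu)+\beta(g^{l-m}\nu)\qquad\text{for all }\nu\in N_{\{v_n\}}.
\end{equation}
\end{lem}

\begin{proof}
For $\alpha$, we check that no monomial multiple of a relation involving $b_n$ has degree $g^nv_l^r$. For \eqref{R1}, the degree in $g$ is at least $n+1$. For \eqref{R2}, the degree in one of the variables $u_{\rho'}$ is positive. For the relation \eqref{R3} between $b_n$ and $b_i$, the degree in $v_i$ is positive. This leaves only $i=l$, and then the degree in $v_l$ is at least $n+1>r$.

\smallskip
For $\beta$, we check that no monomial multiple of a relation involving $b_l$ has degree $g^lv_l^r$. For \eqref{R1}, the degree in $g$ is at least $l+1$. For \eqref{R2} with an index $\rho'\neq\rho$, the degree in $u_{\rho'}$ is positive. For \eqref{R2} with the index $\rho$, the degree in $v_l$ is at least $\rho(l)+1>r$. For the relation \eqref{R3} between $b_l$ and $b_i$, the degree in $v_i$ is positive unless $i=n$, and then the degree in $v_l$ is at least $n+1>r$.

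\smallskip
The left side of \eqref{split} is defined because $v_l,v_n\in\Sigma_m$. Let $\nu=wb_j$ with $w$ a monomial of $A_{\{v_n\}}$. All three terms vanish unless $wv_j=g^mv_l^r$. In that case $j\in\{l,n\}$, the left side is $1$, and the two terms on the right are $0$ and $1$ in some order.
\end{proof}

\subsection{Operators on cartesian modules}

We make $A\oplus N$ and $A\oplus I$ into $A$-algebras in which $N^2=0$ and $I^2=0$, and we set
\begin{equation}
C:=(A\oplus I)\otimes_A(A\oplus N)=A\oplus J,\qquad J:=N\oplus I\oplus(I\otimes_AN).
\end{equation}
Then $J^3=0$, so that $J$ is the nilradical of $C$. Every element of $J$ is killed by a power of $g$.

\smallskip
Let $W\subseteq\Spec C$ be the complement of the origin, i.e., the union of $D(g)$, the $D(v_n)$ and the $D(u_\rho)$. We let $T$ be the scheme obtained by gluing two copies $U_1,U_2$ of $\Spec C$ by the identity of $W$. Thus, a quasi-coherent sheaf $\FF$ on $T$ is a cartesian module over the poset of affine opens formed by $U_1$, $U_2$ and the $D(w)$ for monomials $w\neq1$ of $A$. We write $F_i:=\FF(U_i)$, so that $\FF(D(w))$ is identified with both $F_1[1/w]$ and $F_2[1/w]$.

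\smallskip
A homogeneous functional $\varphi$ on $N_\Sigma$ determines an $A$-linear map
\[
\hat\varphi:A_\Sigma\longrightarrow I,\qquad\hat\varphi(a)(\nu):=\varphi(a\nu).
\]
Modules of such maps are the colocalizations used in Positselski's theory of contraherent cosheaves \cite{Po}. For us, their role is to carry local sections to global ones. For each $C$-module $M$, we define
\begin{equation}
\langle\varphi\rangle:M_\Sigma=A_\Sigma\otimes_AM\longrightarrow IM\subseteq M,\qquad a\otimes f\mapsto\hat\varphi(a)f.
\end{equation}
This map is $C$-linear, natural in $M$ and additive in $\varphi$. Suppose that $\Sigma'\subseteq\Sigma$, that $w$ is a monomial of $A_\Sigma$, and that $\psi$ is the functional $\nu\mapsto\varphi(w\nu)$ on $N_{\Sigma'}$. Then $\hat\psi(a)=\hat\varphi(wa)$, and hence
\begin{equation}\label{shift}
\langle\psi\rangle(z)=\langle\varphi\rangle(wz)\qquad\text{for all }z\in M_{\Sigma'}.
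\end{equation}

\begin{defn}
Let $\FF\in\QCoh(T)$, $e\in\FF(W)$ and $m\in\NN$. The restrictions of $e$ to the opens $D(v_n)$, $n\geq m$, have a common image in $(F_1)_{\Sigma_m}$. We denote by $\lambda_m(e)\in IF_1$ the value of $\langle\mu_m\rangle$ on this image.
\end{defn}

The map $\lambda_m$ is $C$-linear. It depends only on $\FF|_{U_1}$, and it is natural for morphisms of quasi-coherent sheaves on $U_1$. By Lemma \ref{Lmu} and \eqref{shift}, we have
\begin{equation}\label{div}
\lambda_m(e)=\lambda_{m+1}(ge).
\end{equation}

We now come to the cardinality argument. Its first step is a form of the classical diagonal argument for sequences of integers.

\begin{lem}\label{Ldiag}
Suppose that $\Omega=\bigcup_{d\in\NN}\Omega_d$. Then there exists $d$ such that the set $\{\rho(l)\mid\rho\in\Omega_d\}$ is unbounded for infinitely many $l\in\NN$.
\end{lem}

\begin{proof}
Otherwise, we can choose $l_0<l_1<\dots$ and integers $r_d\geq0$ such that $\rho(l_d)<r_d$ for all $\rho\in\Omega_d$. A function taking the value $r_d$ at $l_d$ for every $d$ then lies in no $\Omega_d$.
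\end{proof}

\begin{prop}\label{Pvanish}
Let $\FF,\FF'\in\QCoh(T)$. Suppose that $e\in\FF(W)$ and $e'\in\FF'(W)$ both vanish on $D(g)$. Then $\lambda_m(e\otimes e')=0$ in $F_1\otimes_CF'_1$ for every $m\in\NN$.
\end{prop}

\begin{proof}
On each affine open of $W$, the sections $e$ and $e'$ are killed by a power of $g$. In particular, $\Omega$ is the union of the sets
\[
\Omega_d:=\{\rho\in\Omega\mid g^de=0\text{ on }D(u_\rho)\}.
\]
By Lemma \ref{Ldiag}, we can fix $d$ and $l\geq m+d$ such that $\{\rho(l)\mid\rho\in\Omega_d\}$ is unbounded. On $D(v_l)$, we write $e'=f'/v_l^r$ with $f'\in F'_1$. After multiplying $f'$ by a power of $v_l$ and increasing $r$ accordingly, we may assume that $g^{d'}f'=0$ in $F'_1$ for some $d'$. We then choose
\[
\rho\in\Omega_d\ \text{ with }\ \rho(l)\geq r,\qquad n>\max\{l,\ r,\ m+d'\}.
\]
Let $\alpha$ and $\beta$ be as in Lemma \ref{Lsplit}, and let $z:=e|_{D(v_n)}\otimes f'\in(F_1\otimes_CF'_1)_{\{v_n\}}$. The image of $e\otimes e'$ in $(F_1\otimes_CF'_1)_{\Sigma_m}$ is $v_l^{-r}z$. From \eqref{split} and \eqref{shift}, we get
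\[
\lambda_m(e\otimes e')=\langle\alpha\rangle(g^{n-m}z)+\langle\beta\rangle(g^{l-m}z).
\]
The first term is zero because $g^{n-m}f'=0$. The second term depends only on the restriction of $g^{l-m}z$ to $D(v_nu_\rho)$. This restriction is zero because $\rho\in\Omega_d$ and $l-m\geq d$.
\end{proof}

We can now pass an element from one chart to the other. Let $\FF\in\QCoh(T)$ and $f\in F_1$. Since $F_1[1/g]=F_2[1/g]$, there exist $m\in\NN$ and $f_2\in F_2$ such that $f_2=g^mf$ on $D(g)$. We set
\begin{equation}\label{theta}
\theta(f):=\lambda_m(e),\qquad\text{where }e:=f_2|_W-g^mf|_W.
\end{equation}

\begin{Thm}\label{Ttheta}
The formula \eqref{theta} defines an endomorphism $\theta=\theta_\FF$ of the $\OO_T$-module $\FF$, which is natural in $\FF\in\QCoh(T)$ and vanishes over $U_2$. It has the following properties.
\begin{itemize}
\item[(1)] $\theta(F_1)\subseteq IF_1$, $J\theta=0$, $\theta^2=0$ and $\theta_{\OO_T}=0$.
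\item[(2)] $\theta_{\FF\otimes\FF'}=\theta_\FF\otimes1+1\otimes\theta_{\FF'}$ and $\theta_\FF\otimes\theta_{\FF'}=0$ for all $\FF,\FF'\in\QCoh(T)$.
\end{itemize}
\end{Thm}

\begin{proof}
By \eqref{div}, replacing $(m,f_2)$ with $(m+1,gf_2)$ does not change $\theta(f)$. Two choices of $f_2$ for the same $m$ differ by an element of $F_2$ which vanishes on $D(g)$, and which is therefore killed by a power of $g$. Hence any two choices become equal after finitely many such replacements, and $\theta(f)$ is well defined.

Since $\lambda_m$ is $C$-linear and natural, the map $\theta:F_1\longrightarrow IF_1$ is $C$-linear and natural in $\FF$. The sheaf associated to $IF_1$ is zero on $W$. Hence the resulting endomorphism of $\FF|_{U_1}$ glues with the zero endomorphism of $\FF|_{U_2}$.

\smallskip
(1) If $g^mf=0$, we may take $f_2=0$, which gives $\theta(f)=0$. Thus $j\theta(f)=\theta(jf)=0$ for all $j\in J$ and $f\in F_1$. As $I\subseteq J$, it follows that $\theta^2=0$. For $\FF=\OO_T$, we may take $m=0$ and $f_2=f\in C$, so that $e=0$.

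\smallskip
(2) Both identities are trivial over $U_2$. Let $f\in F_1$ and $f'\in F'_1$. We choose $f_2$ and $f'_2$ with a common exponent $m$, and let $e$, $e'$ be the corresponding errors. Then $f_2\otimes f'_2=g^{2m}f\otimes f'$ on $D(g)$, while on $W$ we have
\[
f_2\otimes f'_2-g^{2m}f\otimes f'=g^m(e\otimes f'+f\otimes e')+e\otimes e'.
\]
We apply $\lambda_{2m}$. The last term contributes zero by Proposition \ref{Pvanish}. Using \eqref{div} and the naturality of $\lambda_m$ for the maps $-\otimes f'$ and $f\otimes-$, which are defined over $U_1$, we obtain
\[
\theta(f\otimes f')=\lambda_m(e)\otimes f'+f\otimes\lambda_m(e')=\theta(f)\otimes f'+f\otimes\theta(f').
\]
Finally, $\theta(f)\otimes\theta(f')=0$ because $I^2=0$.
\end{proof}

It remains to see that $\theta$ is not zero. By \eqref{R1}--\eqref{R3}, the formulas
\begin{equation}
s|_{D(v_n)}:=b_n/v_n,\qquad s|_{D(g)}:=0,\qquad s|_{D(u_\rho)}:=0
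\end{equation}
agree on overlaps. They define a section $s$ over $W$ of the sheaf associated to $N$. Since $N\subseteq C$, we may also regard $s$ as an element of $\OO_T(W)$. We put $c:=\lambda_0(s)\in C$.

\begin{lem}\label{Lc}
The element $c$ is nonzero. It satisfies $cJ=0$ and vanishes on $W$.
\end{lem}

\begin{proof}
Computing on $D(v_0)$, we find that $c=\hat\mu_0(v_0^{-1})\otimes b_0\in I\otimes_AN$. The evaluation map $I\otimes_AN\longrightarrow K$ sends this element to $\mu_0(v_0^{-1}b_0)=1$. The other two assertions hold for every element of $I\otimes_AN$.
\end{proof}

For a quasi-separated scheme $X$, the center of $\QCoh(X)$, i.e., the endomorphism ring of its identity functor, is $\Gamma(X,\OO_X)$. This is how the structure sheaf is recovered in \cite{Br}.

\begin{cor}\label{Ccenter}
(a) The canonical map from $\Gamma(T,\OO_T)$ to the center of $\QCoh(T)$ is not surjective.

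\smallskip
(b) The integral scheme $S$ obtained by doubling the origin of $\Spec A$ is not tensorial.
\end{cor}

\begin{proof}
Let $q:T\longrightarrow S$ be induced by $A\subseteq C$. We define $\mathcal E\in\QCoh(S)$ by taking the module $A\oplus N$ on both charts. On the overlap, we identify the section $(a,\nu)$ of the second copy with the section $(a,\nu+as)$ of the first. For $\FF=q^*\mathcal E$, we have $F_1=C\oplus(C\otimes_AN)$. Taking $f=(1,0)$, $m=0$ and $f_2=(1,0)$, we get $e=(0,1\otimes s)$ and
\[
\theta(f)=(0,\ \hat\mu_0(v_0^{-1})\otimes b_0).
\]
This is nonzero by the proof of Lemma \ref{Lc}, since $I\otimes_AN$ is a direct summand of $C\otimes_AN$. As $\theta_{\OO_T}=0$, this proves (a). By Theorem \ref{Ttheta}, $1+\theta$ gives a monoidal automorphism of the functor $q^*$. We have just seen that it is not the identity, and (b) follows.
\end{proof}

\section{Tensor equivalences between non-isomorphic schemes}

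Let $P=D(x)\cup D(y)$ be the complement of the origin in $\Spec K[x,y]$, and let $Y:=T\times_KP$. We denote by $Y_x$, $Y_y$ and $Y_{xy}$ the preimages in $Y$ of $D(x)$, $D(y)$ and $D(xy)$. In this section, we use $\theta$ to reglue all quasi-coherent sheaves on $Y$ at once.

\smallskip
The projection $p:Y_{xy}\longrightarrow T$ is affine. For $\FF\in\QCoh(Y_{xy})$, the endomorphism $\theta$ of $p_*\FF$ commutes with the action of $K[x^{\pm1},y^{\pm1}]$, by naturality. It therefore defines an endomorphism $\theta_\FF$ of $\FF$. We set
\begin{equation}
\varepsilon_\FF:=1+(xy)^{-1}\theta_\FF.
\end{equation}

\begin{lem}\label{Leps}
The maps $\varepsilon_\FF$ form a monoidal automorphism of the identity functor of $\QCoh(Y_{xy})$.
\end{lem}

\begin{proof}
They are natural, and they are invertible because $\theta^2=0$. Naturality of $\theta$ for $\OO_T\longrightarrow p_*\OO_{Y_{xy}}$ gives $\theta(1)=0$, so that $\varepsilon$ is the identity on the structure sheaf. By Theorem \ref{Ttheta}(2) and naturality for the epimorphism $p_*\FF\otimes p_*\FF'\longrightarrow p_*(\FF\otimes\FF')$, the two identities of Theorem \ref{Ttheta}(2) also hold in $\QCoh(Y_{xy})$. Hence $\varepsilon_{\FF\otimes\FF'}=\varepsilon_\FF\otimes\varepsilon_{\FF'}$.
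\end{proof}

We identify $\QCoh(Y)$ with the symmetric monoidal category of triples $(\FF,\GG,\psi)$, where $\FF\in\QCoh(Y_x)$, $\GG\in\QCoh(Y_y)$ and $\psi:\FF|_{Y_{xy}}\longrightarrow\GG|_{Y_{xy}}$ is an isomorphism.

\begin{prop}\label{PPhi}
The rule $\Phi(\FF,\GG,\psi):=(\FF,\GG,\psi\circ\varepsilon)$ defines a $K$-linear tensor autoequivalence of $\QCoh(Y)$.
\end{prop}

\begin{proof}
Since $\varepsilon$ is natural, a morphism of triples is still a morphism after this change. Using $\varepsilon^{-1}$ in place of $\varepsilon$ gives the inverse functor. By Lemma \ref{Leps}, the unit is fixed and $(\psi\varepsilon)\otimes(\psi'\varepsilon)=(\psi\otimes\psi')\varepsilon$. Thus, the identity maps over $Y_x$ and $Y_y$ make $\Phi$ symmetric monoidal.
\end{proof}

Let $\RR$ be the quasi-coherent $\OO_Y$-algebra obtained by gluing the polynomial algebras $\OO[a_1]$ on $U_1\times P$ and $\OO[a_2]$ on $U_2\times P$ by means of
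\begin{equation}\label{glue}
a_2=a_1+s\qquad\text{on }W\times P.
\end{equation}
By Proposition \ref{PPhi}, $\Phi(\RR)$ is also a quasi-coherent $\OO_Y$-algebra. We set
\begin{equation}
Z:=\Spec_Y\RR,\qquad Z':=\Spec_Y\Phi(\RR).
\end{equation}
As $s$ vanishes on $D(g)$, we may compute $\theta(a_1)$ with $m=0$ and $f_2=a_2$. This gives $\theta(a_1)=\lambda_0(s)=c$. By Lemma \ref{Leps}, $\varepsilon$ acts on $\RR|_{Y_{xy}}$ as an algebra automorphism. Hence $Z'$ is obtained from $Z$ by regluing over $Y_{xy}$ with
\begin{equation}\label{reglue}
a_1\mapsto a_1+\frac{c}{xy},\qquad a_2\mapsto a_2.
\end{equation}
We write $Z_i\subseteq Z$ and $Z'_i\subseteq Z'$ for the preimages of $U_i$.

\begin{lem}\label{Lsep}
The maximal separated open subschemes of $Z$ are $Z_1$ and $Z_2$. Those of $Z'$ are $Z'_1$ and $Z'_2$.
\end{lem}

\begin{proof}
These opens are affine over $U_i\times P$, and hence separated. Let $Q:=\Spec A\times P\times\mathbb A^1$, and let $E\subseteq Q$ be the irreducible closed subset lying over the origin of $\Spec A$. Since $s$ and $c$ are nilpotent, both $Z_{\red}$ and $Z'_{\red}$ consist of two copies of the integral scheme $Q$ glued by the identity of $Q\setminus E$. Let $\iota_1,\iota_2$ be the inclusions of these copies.

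Suppose that an open subscheme $V$ meets both $\iota_1(E)$ and $\iota_2(E)$. Then $Q':=\iota_1^{-1}(V)\cap\iota_2^{-1}(V)$ meets $E$. The morphisms $\iota_1,\iota_2:Q'\longrightarrow V$ are therefore distinct, although they agree on a dense open subset of the reduced scheme $Q'$. Hence $V$ is not separated. It follows that every separated open lies over $U_1$ or over $U_2$.
\end{proof}

\begin{lem}\label{Llift}
The map $\Gamma(V,\OO_V)\longrightarrow\Gamma(V_{\red},\OO_{V_{\red}})$ is surjective for $V=Z_1$ and $V=Z_2$. It is not surjective for $V=Z'_1$.
\end{lem}

\begin{proof}
We have $Z_i=\Spec C[a_i]\times P$. The inclusion $A\subseteq C$ gives a retraction of $Z_i$ onto its reduction, which proves the first assertion.

By \eqref{reglue}, $a_1$ is a global function on $(Z'_1)_{\red}$. A lift of it to $Z'_1$ would consist of elements $a_1+j$ and $a_1+j'$ with
\[
j\in J[a_1,x^{\pm1},y],\qquad j'\in J[a_1,x,y^{\pm1}],\qquad\varepsilon(a_1+j)=a_1+j'.
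\]
Since $cJ=0$, the substitution \eqref{reglue} fixes $j$. Hence $cx^{-1}y^{-1}=j'-j$. The monomial $x^{-1}y^{-1}$ occurs in neither $j$ nor $j'$. This forces $c=0$, contrary to Lemma \ref{Lc}.
\end{proof}

\begin{Thm}\label{Tmain}
Let $K$ be any field. There exist irreducible $K$-schemes $Z$ and $Z'$, each a union of four affine opens, such that
\begin{itemize}
\item[(1)] $\QCoh(Z)$ and $\QCoh(Z')$ are equivalent as $K$-linear symmetric monoidal categories;
\item[(2)] $Z$ and $Z'$ are not isomorphic, even as schemes over $\mathbb Z$.
\end{itemize}
\end{Thm}

\begin{proof}
We take $Z$ and $Z'$ as above. They are affine over $Y$, which is covered by four affine opens. They are irreducible by the description of their reductions in Lemma \ref{Lsep}.

As symmetric monoidal categories, $\QCoh(Z)$ and $\QCoh(Z')$ are the categories of modules in $\QCoh(Y)$ over $\RR$ and over $\Phi(\RR)$ respectively. The tensor equivalence $\Phi$ induces an equivalence between these. It preserves relative tensor products, since they are coequalizers of tensor products over $\OO_Y$. This proves (1).

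By Lemma \ref{Lsep}, an isomorphism $Z'\longrightarrow Z$ would carry $Z'_1$ onto $Z_1$ or $Z_2$. This is impossible by Lemma \ref{Llift}.
\end{proof}

\section{Equivalences which change the local rings}

The schemes in Theorem \ref{Tmain} differ only in the way their charts are glued. We will now use $\theta$ to change an equation of a chart. For $t\in\{0,1\}$, we set
\begin{equation}
R_t:=C[a]/(a^2-tc,\ Ja).
\end{equation}
The ring $C[a]/(a^2-tc)$ is free over $C$ with basis $1,a$, and $Ja$ is an ideal in it because $cJ=0$. Hence $R_t=C\oplus Aa$ as a $C$-module. The nilradical of $R_t$ is $J\oplus Aa$, and the quotient by it is $A$.

\smallskip
Over $W$, the module $I$ vanishes, so that $c=0$ and $J^2=0$ there. Since $s$ is locally a section of $J$, the substitution $a\mapsto a+s$ is an automorphism of $\OO_W[a]/(a^2,Ja)$. We let $\RR_t$ be the quasi-coherent $\OO_T$-algebra given by $R_t$ on $U_1$ and by $R_0$ on $U_2$. We write $a_1$ and $a_2$ for the generator $a$ on the two charts, and we glue by $a_2=a_1+s$. We put $X_t:=\Spec_T\RR_t$.

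\smallskip
Accordingly, an object of $\QCoh(X_t)$ is a triple $(\FF,a_1,a_2)$, where $\FF\in\QCoh(T)$ and $a_i$ is an endomorphism of $\FF|_{U_i}$, such that
\begin{equation}\label{triples}
a_2=a_1+s\ \text{ on }W,\qquad Ja_1=0,\qquad Ja_2=0,\qquad a_1^2=tc,\qquad a_2^2=0.
\end{equation}

\begin{prop}\label{Pshift}
The rule $(\FF,a_1,a_2)\mapsto(\FF,a_1+\theta,a_2)$ defines a $K$-linear equivalence $\QCoh(X_0)\longrightarrow\QCoh(X_1)$.
\end{prop}

\begin{proof}
Let $(\FF,a_1,a_2)\in\QCoh(X_t)$. As in Section 3, the section $a_1$ of $\RR_t$ satisfies $\theta(a_1)=c$. By Theorem \ref{Ttheta}(2) and naturality for the action $\RR_t\otimes\FF\longrightarrow\FF$, we have $\theta\circ a_1=c+a_1\circ\theta$ on $F_1$. Further, $a_1\circ\theta=0$ because $\theta(F_1)\subseteq IF_1$ and $Ia_1=0$. Since $\theta^2=0$, it follows that
\[
(a_1\pm\theta)^2=a_1^2\pm c.
\]
The other conditions in \eqref{triples} are unaffected, because $J\theta=0$ and $\theta$ vanishes on $W$. A morphism in $\QCoh(T)$ commutes with $\theta$, and so it commutes with $a_1$ if and only if it commutes with $a_1\pm\theta$. Thus, adding and subtracting $\theta$ are mutually inverse functors.
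\end{proof}

\begin{Thm}\label{Tlocal}
Let $K$ be any field. There exist irreducible $K$-schemes $X_0$ and $X_1$, each a union of two affine opens, such that $\QCoh(X_0)\simeq\QCoh(X_1)$ as $K$-linear categories, while some local ring of $X_1$ is not isomorphic to any local ring of $X_0$.
\end{Thm}

\begin{proof}
By Proposition \ref{Pshift}, we only need to compare the local rings. Let $B$ be a local ring of $X_0$ or $X_1$. Its nilradical $\mathfrak n$ is prime, and we put $\mathfrak t:=\ker(B\longrightarrow B_{\mathfrak n})$. We claim that $\mathfrak t=JB$. Indeed, $g\notin\mathfrak n$ and each element of $J$ is killed by a power of $g$, so that $JB\subseteq\mathfrak t$. On the other hand, $B/JB$ has the form $A_{\mathfrak p}[a]/(a^2)$, which embeds in its localization at its nilradical. We now consider the condition
\begin{equation}\label{inv}
\mathfrak n\subseteq\mathfrak t+\Ann_B(\mathfrak n),
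\end{equation}
which depends only on the isomorphism class of the ring $B$.

In $R_0$, the element $a$ annihilates the nilradical $J\oplus Aa$. Hence every local ring of $X_0$ satisfies \eqref{inv}. Now let $B$ be the local ring of $R_1$ at the origin. If \eqref{inv} held, we could write $a=j+z$ with $j\in JB$ and $z\mathfrak n=0$. This would give $c=a^2=aj+az=0$ in $B$. But $c$ is nonzero in $R_1=C\oplus Aa$ and vanishes away from the origin by Lemma \ref{Lc}. Its image in $B$ is therefore nonzero, a contradiction.
\end{proof}

\section{Supports, point objects and reconstruction of reduced schemes}

In this section, $X$ is an arbitrary scheme, and subobjects are always taken in $\QCoh(X)$. For $x\in X$, the morphism $i_x:\Spec\kappa(x)\longrightarrow X$ is affine. Hence $i_{x*}V$ is quasi-coherent for each $\kappa(x)$-vector space $V$. Its sections are $V$ on opens containing $x$, and zero on all other opens. We write $\KK_x:=i_{x*}\kappa(x)$, and we denote the fiber of $\FF\in\QCoh(X)$ at $x$ by $\FF(x):=\FF_x\otimes_{\OO_{X,x}}\kappa(x)$. By adjunction,
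\begin{equation}\label{adj}
\Hom(\FF,\KK_x)=\Hom_{\kappa(x)}(\FF(x),\kappa(x)),\qquad\End(\KK_x)=\kappa(x).
\end{equation}
For a subset $E\subseteq X$, we let $\PP_E$ be the sheaf $U\mapsto\prod_{x\in E\cap U}\kappa(x)$. The sheaf of rings $\PP_X$ is flasque, and its $\OO_X$-submodule generated by $1$ is $\OO_{X_{\red}}$. It will be our substitute for direct images from affine opens.

\begin{lem}\label{Lsupp}
(a) The sheaf $\PP_E$ is quasi-coherent, and it is the product of the family $\{\KK_x\}_{x\in E}$ in $\QCoh(X)$. Its stalk at $x$ is nonzero if and only if $x$ lies in the closure of $E$.

\smallskip
(b) Let $\FF$ be a subquotient of $\PP_X$. Then $\FF_x\neq0$ if and only if some subobject of $\FF$ has a nonzero morphism to $\KK_x$.
\end{lem}

\begin{proof}
(a) Let $U$ be an affine open and let $h\in\OO_X(U)$. Then $h$ acts bijectively on the factor $\PP_E(D(h))$ of $\PP_E(U)$, and by zero on the complementary factor. Hence $\PP_E(U)[1/h]=\PP_E(D(h))$, and $\PP_E$ is quasi-coherent. It is the product of the $\KK_x$ among all $\OO_X$-modules, and therefore also in $\QCoh(X)$. Finally, the germ of $1$ at $x$ is nonzero exactly when every neighborhood of $x$ meets $E$.

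\smallskip
(b) The condition is sufficient by \eqref{adj}. Conversely, let $\FF=\GG/\GG'$ with $\GG'\subseteq\GG\subseteq\PP_X$ and $\FF_x\neq0$. Since $\PP_X$ is flasque, it has a global section $h$ whose germ lies in $\GG_x\setminus\GG'_x$. The image of $\GG\cap\OO_Xh$ in $\FF$ has a nonzero cyclic stalk at $x$. Its fiber at $x$ is then nonzero, and we apply \eqref{adj}.
\end{proof}

We next identify the objects $\KK_x$. The following notion is in the spirit of the spectral objects of \cite{R1}, \cite{Br} and the pointlike objects of \cite{CG}. A subobject is called fully invariant if it is preserved by all endomorphisms.

\begin{defn}\label{Dpoint}
A nonzero object $\MM$ of an abelian category is a point object if
\begin{itemize}
\item[(1)] its only fully invariant subobjects are $0$ and $\MM$;
\item[(2)] the restriction $\End(\MM)\longrightarrow\Hom(\GG,\MM)$ is bijective for every nonzero subobject $\GG\subseteq\MM$.
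\end{itemize}
\end{defn}

\begin{prop}\label{Ppoint}
The sheaves $\KK_x$ are pairwise non-isomorphic point objects of $\QCoh(X)$. Any point object $\MM$ with $\MM(x)\neq0$ is isomorphic to $\KK_x$.
\end{prop}

\begin{proof}
The support of $\KK_x$ is the closure of $x$, which determines $x$. Let $0\neq\GG\subseteq\KK_x$. Then $\GG_x$ is a nonzero $\OO_{X,x}$-submodule of $\kappa(x)$, so that $\GG_x=\kappa(x)$. Condition (2) now follows from \eqref{adj}. Also, $\GG(U)\neq0$ for every affine open $U$ containing $x$. If $\GG$ is fully invariant, then $\GG(U)$ is a $\kappa(x)$-subspace of $\kappa(x)$. Hence $\GG=\KK_x$, which gives (1).

\smallskip
Now let $\MM$ be a point object with $\MM(x)\neq0$. The canonical map $\MM\longrightarrow i_{x*}\MM(x)$ is nonzero and its kernel is fully invariant. It is therefore a monomorphism, and $\MM_x=\MM(x)$. Suppose that $\MM(x)=V\oplus V'$ with $V,V'\neq0$. Then $\GG:=\MM\cap i_{x*}V$ and $\GG':=\MM\cap i_{x*}V'$ are nonzero and have zero intersection. By (2), the projection $\GG\oplus\GG'\longrightarrow\GG$ extends to an endomorphism of $\MM$. This endomorphism is nonzero and vanishes on $\GG'$, contrary to (2). Thus $\MM(x)$ has dimension one, and we may assume that $\MM\subseteq\KK_x$.

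Let $0\neq h\in\kappa(x)$. The subobject $\MM\cap h^{-1}\MM$ has stalk $\kappa(x)$ at $x$. By (2), multiplication by $h$ on it extends to an endomorphism of $\MM$. By \eqref{adj}, this extension is multiplication by a scalar, which must be $h$. Hence $\MM$ is fully invariant in $\KK_x$, and $\MM=\KK_x$.
\end{proof}

\begin{prop}\label{Pfiber}
Suppose that $X$ is reduced or quasi-compact. Then every point object $\MM$ of $\QCoh(X)$ has a nonzero fiber.
\end{prop}

\begin{proof}
We will find a point $x$ with $\MM_x\neq0$ such that, for each $h\in\OO_{X,x}$, the kernel of $h$ on $\MM_x$ is the stalk of a fully invariant subobject of $\MM$. This suffices. Indeed, each $h$ then acts on $\MM_x$ either injectively or by zero. Hence $\mathfrak p:=\Ann(\MM_x)$ is prime and $\MM_x$ is torsion free over $\OO_{X,x}/\mathfrak p$. The fiber of $\MM$ at the generization of $x$ given by $\mathfrak p$ is then nonzero.

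\smallskip
Suppose first that $X$ is reduced, and take any $x$ with $\MM_x\neq0$. We regard $\OO_X$ as a subsheaf of $\PP_X$. Given $h\in\OO_{X,x}$, we choose $\tilde h\in\PP_X(X)$ with germ $h$. By Lemma \ref{Lsupp}(a), $\mathcal B:=\OO_X+\OO_X\tilde h\subseteq\PP_X$ is quasi-coherent, and we have $\mathcal B_x=\OO_{X,x}$. The map $-\otimes\tilde h:\MM\longrightarrow\MM\otimes\mathcal B$ is multiplication by $h$ on the stalk at $x$. It is natural in $\MM$, so that its kernel is fully invariant.

\smallskip
Suppose next that $X$ has a finite affine open cover $\{V_i\}$. Among the points with $\MM_x\neq0$, we choose $x$ lying in the largest number of the $V_i$. Let $j:\Spec\OO_{X,x}\longrightarrow X$ be the canonical morphism. We claim that $j_*j^*\MM$ is quasi-coherent. If $x\in V_i$, its restriction to $V_i$ is a direct image along the morphism $\Spec\OO_{X,x}\longrightarrow V_i$ of affine schemes. If $x\notin V_i$, any generization of $x$ in $V_i$ lies in more members of the cover than $x$ does. Then $j^*\MM$ is zero on $j^{-1}(V_i)$, and $j_*j^*\MM$ is zero on $V_i$. This proves the claim. The stalk of $j_*j^*\MM$ at $x$ is $\MM_x$. The required subobject is therefore the kernel of the natural composite
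\[
\MM\longrightarrow j_*j^*\MM\xrightarrow{\ h\ }j_*j^*\MM.\qedhere
\]
\end{proof}

\begin{Thm}\label{Tred}
Let $X$ and $Y$ be schemes and let $\Psi:\QCoh(X)\longrightarrow\QCoh(Y)$ be an equivalence. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] each of $X$ and $Y$ is reduced or quasi-compact;
\item[(b)] $\Psi$ is a tensor equivalence.
\end{itemize}
Then $X_{\red}\cong Y_{\red}$.
\end{Thm}

\begin{proof}
Each $\Psi(\KK_x)$ is a point object. In case (a), it has a nonzero fiber by Proposition \ref{Pfiber}. In case (b), it is a nonzero quasi-coherent algebra, and so its fiber is nonzero at the image of any point of its relative spectrum. The same applies to a quasi-inverse of $\Psi$. By Proposition \ref{Ppoint}, there is a bijection $\phi:X\longrightarrow Y$ with isomorphisms $\Psi(\KK_x)\cong\KK_{\phi(x)}$, which we fix. On endomorphism rings, these give field isomorphisms $\kappa(x)\cong\kappa(\phi(x))$.

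\smallskip
Since $\Psi$ preserves products, Lemma \ref{Lsupp}(a) gives $\Psi(\PP_E)\cong\PP_{\phi(E)}$ for all $E\subseteq X$. In particular, $\Psi$ carries subquotients of $\PP_X$ to subquotients of $\PP_Y$. For any such subquotient $\FF$, Lemma \ref{Lsupp}(b) shows that
\begin{equation}\label{stalks}
\FF_x=0\iff\Psi(\FF)_{\phi(x)}=0.
\end{equation}
Applying this to the direct summands $\PP_E$ of $\PP_X$, we see that $\phi$ carries the closure of $E$ onto the closure of $\phi(E)$. Hence $\phi$ is a homeomorphism. The field isomorphisms now give an isomorphism $\PP_X\cong\phi^{-1}\PP_Y$ of sheaves of rings, which we write as $h\mapsto h'$ on global sections. By construction, $\Psi$ carries multiplication by $h$ on $\PP_X$ to multiplication by $h'$ on $\PP_Y$.

\smallskip
It remains to match the subsheaves $\OO_{X_{\red}}$ and $\OO_{Y_{\red}}$. For $h\in\PP_X(X)$ with germ $h_x$ at $x$, we have
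\begin{equation}\label{regular}
h_x\in\OO_{X_{\red},x}\iff\big((\GG+h\GG)/\GG\big)_x=0\ \text{ for every subobject }\GG\subseteq\PP_X.
\end{equation}
The forward implication holds because $\GG_x$ is an $\OO_{X,x}$-module, and the converse follows by taking $\GG=\OO_{X_{\red}}$. By \eqref{stalks}, the right side of \eqref{regular} holds for $h$ and $x$ if and only if it holds for $h'$ and $\phi(x)$. Every germ of $\PP_X$ comes from a global section. Hence the isomorphism $\PP_X\cong\phi^{-1}\PP_Y$ restricts to $\OO_{X_{\red}}\cong\phi^{-1}\OO_{Y_{\red}}$, as required.
\end{proof}

\begin{cor}
Let $X$ be a reduced scheme.

\smallskip
(a) If $Y$ is a reduced scheme and $\QCoh(X)\simeq\QCoh(Y)$, then $X\cong Y$.

\smallskip
(b) If $Y$ is any scheme and there is a tensor equivalence $\QCoh(X)\simeq\QCoh(Y)$, then $X\cong Y$.
\end{cor}

\begin{proof}
Part (a) is a special case of Theorem \ref{Tred}. In (b), the equivalence carries $\OO_X\hookrightarrow\PP_X$ to a monomorphism $\OO_Y\hookrightarrow\PP_Y$. As the nilradical of $\OO_Y$ annihilates $\PP_Y$, the scheme $Y$ is reduced, and (a) applies.
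\end{proof}

\begin{rem}
The schemes of Theorem \ref{Tmain} satisfy both hypotheses of Theorem \ref{Tred}. Hence its conclusion cannot be strengthened to $X\cong Y$, even if (a) and (b) hold together. We do not know whether $X_{\red}\cong Y_{\red}$ holds when both hypotheses are dropped. We also do not know whether schemes with tensor equivalent categories can have different local rings.
\end{rem}

\end{document}
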